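\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Entropy Proof of the Error Bound for Constant Subblock-Composition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a receiver with a small battery is powered by the signal it decodes. A steady supply of energy can be guaranteed by a constant subblock-composition code (CSCC), which prescribes how often each symbol occurs in every subblock. Tandon, Motani, and Varshney showed that on a discrete memoryless channel these codes attain the random coding exponent of constant composition codes, evaluated at a rate shifted by an explicit loss term. We give a short, self-contained proof of their theorem in its exact non-asymptotic form, for the maximum probability of error. The proof takes a codebook with the smallest average error probability, compares each codeword with its possible replacements, and expands one joint entropy in two ways. It needs no Lagrange multipliers, enumeration of types, or expurgation. It also removes a factor of two from the bound at high rates, and applies unchanged to any subset of a composition class.
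\end{abstract}

\section{Introduction}
A radio signal can deliver power together with data, which is attractive for devices such as medical implants. The information-theoretic study of this dual use began with a constraint on the average energy of a codeword~\cite{Varshney08}, and was soon carried over to frequency-selective channels~\cite{Grover10}. An average says little about when the energy arrives, and a small battery can empty in the middle of a codeword. Tandon, Motani, and Varshney~\cite{TMV} addressed this with \emph{constant subblock-composition codes} (CSCCs), whose codewords are concatenations of length-$L$ subblocks of one composition $P$.

Their central comparison is with constant composition codes (CCCs), which fix only the composition of the whole codeword. The error bound \cite[Thm.~7]{TMV} says that a CSCC of rate $R$ can meet the CCC random coding bound for rate $R+r(L,P)$, where $r(L,P)$ is a loss term independent of the channel. It holds at every codeword length, is stated for the maximum probability of error, and has prefactor $2$ at high rates and $1$ at low rates. Its proof is the longest in~\cite{TMV}. It combines a Lagrangian description of an optimal test channel, a tail bound for tilted distributions, a counting identity for subblock compositions, and a two-parameter Chernoff bound. In this paper, we prove the same theorem from elementary properties of entropy.

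\subsection{Our Contribution}
We show that in a codebook with the smallest average error probability, the error probability of \emph{every} message is bounded by a sum of minima of two likelihoods (Sec.~\ref{subsec:Codebook}).

We normalize this sum to a probability distribution and estimate its entropy. The divergence form of the exponent comes out directly, and we obtain \cite[Thm.~7]{TMV} with prefactor $1$ at all rates (Sec.~\ref{subsec:Exponent}). The whole proof consists of Lemma~\ref{lem:Exchange} and two brief appendices. It uses no result of~\cite{TMV} and no earlier coding theorem.

We then recover the rate penalty bound of~\cite{TMV} (Sec.~\ref{subsec:Rate}) and extend the error bound to other constraints (Sec.~\ref{sec:Beyond}).

\subsection{Related Work}
The closest work is~\cite{TMV}, whose proof adapts Fano's analysis of CCCs~\cite{Fano61}. Our comparisons and theorem numbers refer to the 2015 preprint. That proof estimates the error probability averaged over a random codebook, and does not carry out the passage to the maximum over messages for a fixed code. Bounds on the size of CSCCs with a given minimum distance were later obtained in~\cite{TKM}.

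There are two standard alternatives to Fano's method. The packing lemma of Csisz\'ar and K\"orner~\cite{CKBook} gives the exponent in divergence form, but counting types costs a subexponential factor. Gallager's method~\cite{Gallager65} avoids this count, and can be adapted to constrained ensembles by dominating the codeword distribution with a product distribution; see~\cite{Poltyrev82,Shulman99}, and~\cite{ChengLiu25} for a recent treatment of constant composition codes over classical-quantum channels. This method gives a parametric exponent, and a duality argument is then needed to reach the divergence form (see~\cite{Nakiboglu18}). Moreover, discarding the worse half of the codewords to control the maximum error costs a factor of up to $4$, which is more than \cite[Thm.~7]{TMV} allows.

Several ideas used below have earlier sources. Controlling the maximum error through an extremal code goes back to Feinstein~\cite{Feinstein54}. The functional that we maximize was studied by Barman and Fawzi~\cite{Barman15}, who used its increments to analyze a greedy construction for the average error. Exchanging one element of an optimal set is a standard device for such functionals~\cite{NWF78}. A different sum of minima bounds the average error in~\cite{Cheng22}. Estimating a probability through the entropy of the conditioned distribution is the technique of Csisz\'ar~\cite{Csiszar84}, and is also used for strong converses~\cite{Tyagi20}. Our choice between two test channels parallels the comparison of maximum likelihood and maximum mutual information decoding in~\cite{CK81}. We have not seen Lemmas~\ref{lem:Exchange} and~\ref{lem:Entropy} stated elsewhere.

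\section{System Model}
The channel is a discrete memoryless channel (DMC) $W$ with finite alphabets $\mathcal{X}$ and $\mathcal{Y}$, so that $W^n(\by|\bx)=\prod_{t=1}^n W(y_t|x_t)$. Logarithms are natural, and $|z|^+\triangleq\max(z,0)$.

A code of length $n$ and rate $R>0$ assigns codewords $\bx_1,\ldots,\bx_M\in\mathcal{X}^n$ to $M=\lceil e^{nR}\rceil$ messages. Thus
\begin{equation}
1\le M-1<e^{nR}. \label{eq:M}
\end{equation}
As in random coding, the assignment is not required to be injective. The receiver uses maximum likelihood (ML) decoding with any rule for ties. We write $P_{e,i}$ for the probability of error when message $i$ is sent, and $P_e\triangleq\max_i P_{e,i}$.

For a distribution $P$ on $\mathcal{X}$ and a channel $V:\mathcal{X}\to\mathcal{Y}$, let $H(V|P)$ and $I(P,V)$ be the conditional entropy of the output and the mutual information under the joint distribution $P(x)V(y|x)$. Let
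\begin{equation}
D(V\|W|P)\triangleq\sum_{x,y}P(x)V(y|x)\log\frac{V(y|x)}{W(y|x)}\in[0,\infty].
\end{equation}

\section{Constant Subblock-Composition Codes}
\subsection{Motivation and Definition}
Let $\cT_P^L$ be the set of sequences in $\mathcal{X}^L$ in which each symbol $x$ occurs exactly $LP(x)$ times. We assume that this set is nonempty. If $x$ delivers energy $b(x)$, then all sequences in $\cT_P^L$ deliver the same energy $L\sum_xP(x)b(x)$, so an energy requirement on subblocks is met by a suitable choice of $P$.

For $n=mL$, a CSCC is a code whose codewords lie in $(\cT_P^L)^m$. The loss term of~\cite{TMV} is
\begin{equation}
r(L,P)\triangleq H(P)-\frac1L\log|\cT_P^L| .
\end{equation}
We need only two properties of the set $\cU=(\cT_P^L)^m$:
\begin{equation}
\cU\subseteq\cT_P^n,\qquad H(P)-\frac1n\log|\cU|=r(L,P). \label{eq:U}
\end{equation}

\subsection{Choice of Codebook}
\label{subsec:Codebook}
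For a nonempty set $\cU\subseteq\mathcal{X}^n$ and a map $g:\mathcal{Y}^n\to\mathcal{X}^n$, define
\begin{equation}
\varepsilon(g)\triangleq\frac1{|\cU|}\sum_{\bx\in\cU}\sum_{\by\in\mathcal{Y}^n}\min\bigl\{W^n(\by|\bx),\,W^n(\by|g(\by))\bigr\}. \label{eq:eps}
\end{equation}
In the next lemma, $g(\by)$ is the strongest competitor of the transmitted codeword.

\begin{lemma}
\label{lem:Exchange}
For every $M\ge2$ there are codewords $\bx_1,\ldots,\bx_M\in\cU$ with the following property. For each message $i$, there is a map $g_i:\mathcal{Y}^n\to\{\bx_j:j\ne i\}$ such that $P_{e,i}\le\varepsilon(g_i)$.
\end{lemma}
\begin{IEEEproof}
Choose $(\bx_1,\ldots,\bx_M)\in\cU^M$ to maximize $S\triangleq\sum_{\by}\max_jW^n(\by|\bx_j)$, which is $M$ times the average probability of correct decoding. Fix $i$, let $g_i(\by)$ maximize $W^n(\by|\cdot)$ over $\{\bx_j:j\ne i\}$, and put
\[
\phi(\bx)\triangleq\sum_{\by}\min\bigl\{W^n(\by|\bx),\,W^n(\by|g_i(\by))\bigr\}.
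\]
Message $i$ can be decoded wrongly only at outputs with $W^n(\by|\bx_i)\le W^n(\by|g_i(\by))$. Hence $P_{e,i}\le\phi(\bx_i)$.

Since $\max(a,b)=a+b-\min(a,b)$, replacing $\bx_i$ by $\bx\in\cU$ changes $S$ to
\[
1+\sum_{\by}W^n(\by|g_i(\by))-\phi(\bx).
\]
No replacement increases $S$, so $\bx_i$ minimizes $\phi$ over $\cU$. Therefore $\phi(\bx_i)$ is at most the average of $\phi$ over $\cU$, which is $\varepsilon(g_i)$.
\end{IEEEproof}

\emph{Remark}: If $\bx_i$ equals another codeword, then $\phi(\bx_i)=1$. The codewords are therefore distinct whenever every $\varepsilon(g_i)$ is less than $1$.

\section{Comparing CSCC with Constant Composition Codes}
\subsection{Error Exponent Comparison}
\label{subsec:Exponent}
We first recall the CCC exponents in the form used in~\cite{TMV}, suppressing the fixed arguments $P$ and $W$. The \emph{sphere packing exponent} is
\begin{equation}
E_{sp}(R)\triangleq\min_{V:\,I(P,V)\le R}D(V\|W|P),\qquad R\ge0. \label{eq:Esp}
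\end{equation}
It is non-increasing, and vanishes exactly when $R\ge I(P,W)$. It is convex because $D(V\|W|P)$ and $I(P,V)$ are convex in $V$. Let $\hat R$ be the first point at which this curve touches its supporting line of slope $-1$, that is, the smallest minimizer of $E_{sp}(R)+R$. The \emph{random coding exponent} is
\begin{equation}
E_r(R)\triangleq\begin{cases}
E_{sp}(R), & R\ge\hat R,\\
E_{sp}(\hat R)+\hat R-R, & R<\hat R.
\end{cases} \label{eq:Er}
\end{equation}
It is finite, since $E_{sp}(\hat R)+\hat R\le I(P,W)$.

The following lemma bounds $\varepsilon(g)$ using only the composition and the number of the values of $g$.

\begin{lemma}
\label{lem:Entropy}
Let $\cU\subseteq\cT_P^n$ be nonempty, let $g:\mathcal{Y}^n\to\cT_P^n$ take at most $K$ values, and put $R_0\triangleq H(P)+\frac1n\log(K/|\cU|)$. If $\varepsilon(g)>0$, then there is a channel $V$ such that
\begin{equation}
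-\frac1n\log\varepsilon(g)\ \ge\ D(V\|W|P)+|I(P,V)-R_0|^+. \label{eq:Key}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:Entropy}.
\end{IEEEproof}

Together, the two lemmas give the main theorem.

\begin{theorem}
\label{th:Main}
Fix a DMC $W$, a subblock length $L$, a subblock-composition $P$, a multiple $n$ of $L$, and a rate $R>0$. Put $R'=R+r(L,P)$. Then some CSCC with these parameters has maximum probability of error
\begin{equation}
P_e\le\exp\bigl(-nE_r(R')\bigr), \label{eq:Main}
\end{equation}
and the inequality is strict if $R'<\hat R$. In particular,
\begin{equation}
P_e<\begin{cases}
2\exp\bigl(-nE_{sp}(R')\bigr), & R'\ge\hat R,\\
\exp\bigl(-n(E_{sp}(\hat R)+\hat R-R')\bigr), & R'<\hat R.
\end{cases} \label{eq:TMV}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:Main}.
\end{IEEEproof}

Inequality \eqref{eq:TMV} is the statement of \cite[Thm.~7]{TMV}. Letting $n$ grow shows that the CSCC error exponent at rate $R$ is at least $E_r(R+r(L,P))$, which is \cite[Cor.~2]{TMV}.

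\subsection{Rate Comparison}
\label{subsec:Rate}
Let $C_{CSCC}^L(P)$ be the supremum of the rates at which CSCCs achieve $P_e\to0$. The corresponding quantity for CCCs is $I(P,W)$~\cite{Fano61}. Theorem~\ref{th:Main} yields the upper bound on the rate penalty in \cite[Thm.~3]{TMV}.

\begin{corollary}
$I(P,W)-C_{CSCC}^L(P)\le r(L,P)$.
\end{corollary}
\begin{IEEEproof}
If $0<R<I(P,W)-r(L,P)$, then $R'<I(P,W)$. In this case $E_r(R')>0$ by \eqref{eq:Er}, and the bound \eqref{eq:Main} tends to zero as $n\to\infty$.
\end{IEEEproof}

\section{Beyond Constant Subblock-Composition Codes}
\label{sec:Beyond}
Subblocks enter the proof only through \eqref{eq:U}. Any other constraint on sequences of one composition can be treated in the same way.

\begin{corollary}
\label{cor:General}
For every nonempty $\cU\subseteq\cT_P^n$ and every $R>0$, some code of rate $R$ with codewords in $\cU$ satisfies
\begin{equation}
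P_e\le\exp\Bigl(-nE_r\bigl(R+H(P)-\tfrac1n\log|\cU|\bigr)\Bigr).
\end{equation}
\end{corollary}
\begin{IEEEproof}
Repeat Appendix~\ref{app:Main} with $H(P)-\frac1n\log|\cU|$ in place of $r(L,P)$.
\end{IEEEproof}

For example, $\cU$ may consist of the sequences of overall composition $P$ that deliver enough energy in every subblock, or in every sliding window. The choice $\cU=\cT_P^n$ gives a finite-length bound on the maximum error of CCCs.

\section{Reflections}
The proof explains why a single loss term governs both the rate and the exponent. The joint entropy of input and output can be expanded starting from the input, or starting from the competing codeword. The first expansion gives the divergence term in \eqref{eq:Key}, and the size of $\cU$ cancels from it. The second gives the mutual information term, in which the size of $\cU$ appears only through the ratio $K/|\cU|$. Shrinking the set of allowed codewords thus has the same effect on the bound as increasing the number of messages.

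We have not claimed that the resulting exponent is optimal for CSCCs. For several binary-input channels, the rate penalty is known to be smaller than $r(L,P)$~\cite{TMV}. It would be interesting to know whether the entropy inequalities behind those results can also sharpen Lemma~\ref{lem:Entropy}.

\appendices
\section{Proof of Lemma~\ref{lem:Entropy}}
\label{app:Entropy}
Write $\varepsilon=\varepsilon(g)$. By \eqref{eq:eps},
\begin{equation}
p(\bx,\by)\triangleq\frac{\min\{W^n(\by|\bx),\,W^n(\by|g(\by))\}}{\varepsilon\,|\cU|} \label{eq:p}
\end{equation}
is a probability distribution on $\cU\times\mathcal{Y}^n$. Let $(\bX,\bY)$ have this distribution, and let $\bX'=g(\bY)$. Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of $(\bX,\bY)$, and write $X,X',Y$ for the $T$th letters of $\bX,\bX',\bY$.

Both $\bX$ and $\bX'$ always have composition $P$, so both $X$ and $X'$ have distribution $P$. Define
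\[
\bZ\triangleq\begin{cases}
\bX, & \text{if } I(X;Y)\le I(X';Y),\\
\bX', & \text{otherwise}.
\end{cases}
\]
This choice is not random. Let $Z$ be the $T$th letter of $\bZ$, and let $V$ be the conditional distribution of $Y$ given $Z$, with arbitrary rows where $P$ vanishes. Then $I(P,V)$ is the smaller of $I(X;Y)$ and $I(X';Y)$, and $H(V|P)=H(Y)-I(P,V)$.

The chain rule and the fact that conditioning reduces entropy give
\[
H(\bY|\bX)\le\sum_{t=1}^nH(Y_t|X_t)=nH(Y|X,T)\le nH(Y|X).
\]
The same argument applies to $H(\bY|\bX')$ and $H(\bX|\bY)$. By the choice of $V$, we obtain
\begin{align}
H(\bY|\bX)&\le n\bigl(H(Y)-I(X;Y)\bigr)\le nH(V|P), \label{eq:h1}\\
H(\bY|\bX')&\le n\bigl(H(Y)-I(X';Y)\bigr)\le nH(V|P), \label{eq:h2}\\
H(\bX|\bY)&\le n\bigl(H(P)-I(X;Y)\bigr)\le n\bigl(H(P)-I(P,V)\bigr). \label{eq:h3}
\end{align}

We now bound $H(\bX,\bY)$ from above in two ways. Since $\bX\in\cU$, \eqref{eq:h1} gives
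\begin{equation}
H(\bX,\bY)=H(\bX)+H(\bY|\bX)\le\log|\cU|+nH(V|P). \label{eq:up1}
\end{equation}
Since $\bX'$ is a function of $\bY$ with at most $K$ values, \eqref{eq:h2} and \eqref{eq:h3} give
\begin{align}
H(\bX,\bY)&=H(\bX')+H(\bY|\bX')+H(\bX|\bY)\nonumber\\
&\le\log K+nH(V|P)+n\bigl(H(P)-I(P,V)\bigr)\nonumber\\
&=\log|\cU|+nH(V|P)-n\bigl(I(P,V)-R_0\bigr). \label{eq:up2}
\end{align}

For a lower bound, \eqref{eq:p} shows that $0<p(\bX,\bY)\le W^n(\bY|\bZ)/(\varepsilon|\cU|)$ with probability one, for either choice of $\bZ$. Hence
\begin{align}
H(\bX,\bY)&=\mathbb{E}\bigl[-\log p(\bX,\bY)\bigr]\nonumber\\
&\ge\log\varepsilon+\log|\cU|+n\,\mathbb{E}\bigl[-\log W(Y|Z)\bigr]\nonumber\\
&=\log\varepsilon+\log|\cU|+nH(V|P)+nD(V\|W|P). \label{eq:low}
\end{align}
Comparing \eqref{eq:low} with the smaller of the bounds \eqref{eq:up1} and \eqref{eq:up2} proves \eqref{eq:Key}. \hfill$\blacksquare$

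\section{Proof of Theorem~\ref{th:Main}}
\label{app:Main}
Take the code of Lemma~\ref{lem:Exchange} with $\cU=(\cT_P^L)^m$ and $M=\lceil e^{nR}\rceil$. Fix a message $i$. Since $P_{e,i}\le\varepsilon(g_i)$ and $E_r(R')$ is finite, we may assume that $\varepsilon(g_i)>0$. Apply Lemma~\ref{lem:Entropy} to $g_i$ with $K=M-1$. By \eqref{eq:M} and \eqref{eq:U},
\[
R_0=\frac1n\log(M-1)+r(L,P)<R'.
\]
Put $a=I(P,V)$. Then $D(V\|W|P)\ge E_{sp}(a)$ by \eqref{eq:Esp}, and so
\[
P_{e,i}\le e^{-nE},\qquad E\triangleq E_{sp}(a)+|a-R_0|^+.
\]
It remains to compare $E$ with $E_r(R')$. The convex function $F(u)\triangleq E_{sp}(u)+u$ is minimized at $\hat R$, and is therefore non-decreasing for $u\ge\hat R$. There are three cases.
\begin{itemize}
\item If $R'<\hat R$, then $E\ge F(a)-R_0>F(\hat R)-R'=E_r(R')$.
\item If $R'\ge\hat R$ and $a\ge R'$, then $E\ge F(a)-R_0\ge F(R')-R'=E_r(R')$.
\item If $R'\ge\hat R$ and $a<R'$, then $E\ge E_{sp}(a)\ge E_{sp}(R')=E_r(R')$.
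\end{itemize}
As $i$ was arbitrary, \eqref{eq:Main} holds, with strict inequality when $R'<\hat R$. Its right side is positive, so \eqref{eq:TMV} follows from \eqref{eq:Er}. \hfill$\blacksquare$

\end{document}
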